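# The fundamental gap and the rate of quasi-stationarity in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** On any closed manifold of positive sectional curvature, we prove the sharp fundamental gap inequality $\lambda_2-\lambda_1>3\pi^2/D^2$ for all convex domains of sufficiently small inradius, and a bound $c/D^2$ for all convex domains. This gives the rate of convergence to quasi-stationarity with no hypothesis on the ground state. We also show that the classical route through log-concavity is unavailable, by disproving Lu's conjecture that ground states of convex domains in $\mathbb{CP}^m$ are log-concave.

## 1. Introduction

Let $X$ be the diffusion with generator $\Delta-\nabla V\cdot\nabla$, killed at the exit time $\tau$ of a bounded domain $\Omega$. Conditioned on survival, its law converges to a quasi-stationary distribution $\alpha$. Oçafrain [O] bounded the rate by a Poincaré inequality for the Doob transform. He obtained that inequality from the Bakry–Émery condition $\nabla^2(V-2\log\eta)\ge\kappa$, which involves the unknown ground state $\eta$. He could eliminate $\eta$ for separable potentials on an orthant. The underlying question is which curvature condition on the *unkilled* process controls the rate.

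The generator is conjugate to $\Delta-W$, where $W=\frac14|\nabla V|^2-\frac12\Delta V$. The optimal rate is the *fundamental gap*
$$\Gamma(\Omega)=\lambda_2(\Omega)-\lambda_1(\Omega)$$
of $-\Delta+W$ with Dirichlet conditions.

### Previous results

For convex domains of diameter $D$ and $W=0$, the following is known.

- In $\mathbb R^n$, Andrews and Clutterbuck [AC] proved $\Gamma\ge3\pi^2/D^2$. Amato, Bucur and Fragalà [ABF] proved that the inequality is strict for every bounded open convex set when $n\ge2$.
- The bound $3\pi^2/D^2$ holds on round spheres [SWW, HW, DSW2].
- In hyperbolic space, $\inf D^2\Gamma=0$ [B+]. Khan and Nguyen [KN] showed that the same happens as soon as one tangent plane has negative curvature.
- In variable curvature there are estimates on surfaces under further hypotheses [KNTW, KTW], on conformally flat manifolds [KT], and under a rolling-ball condition [OSW]. A lower bound for convex domains in nonconstant positive curvature is recorded in [KTW] as open even for $\mathbb{CP}^m$.

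The standard approach starts from log-concavity of the ground state. A conjecture attributed to Z. Lu in [DSW1] asserts this property for convex domains in $\mathbb{CP}^m$. It was recently proved under a fixed positive lower bound on the boundary curvature [X, Ch] and under symmetry assumptions [Hs].

### New results

A *convex domain* in $M$ is a nonempty proper open set in which any two points are joined by a minimizing geodesic of $M$. No boundary regularity is assumed.

**Theorem A.** *Let $M$ be a closed connected manifold of dimension $n\ge2$ with positive sectional curvature, and let $W\in C^\infty(M)$. There are $c,r_0>0$, depending only on $(M,W)$, such that every convex domain with diameter $D$ and inradius $r$ satisfies*

*(a) $\Gamma\ge c/r$;*

*(b) $\Gamma>3\pi^2/D^2$ if $r\le r_0$.*

*In particular, the sharp inequality holds for all sufficiently small convex domains, and $D^2\Gamma$ is bounded below by a positive constant over all convex domains.*

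**Corollary.** *Let $M$ be as above and let $V\in C^\infty(M)$ be arbitrary. For every convex domain $\Omega$ and every initial law $\mu$ on it,*
$$\|\mathbb P_\mu(X_t\in\cdot\mid\tau>t)-\alpha\|_{TV}\le C_{\mu,\Omega}\,e^{-\Gamma t},$$
*where $\Gamma$ satisfies (a) and (b). The Poincaré inequality (P2) of [O] holds with constant $1/\Gamma$.*

Indeed, the Doob transform has spectral gap $\Gamma$. The killed law at time $1$ has a bounded nonzero density, and its eigenfunction expansion gives the estimate.

**Theorem B.** *Lu's conjecture is false for every $m\ge2$. For every $C_*>0$ there are smooth strictly convex domains in $\mathbb{CP}^m$, of arbitrarily small diameter, whose first Dirichlet eigenfunction $u$ satisfies $\nabla^2\log u(e,e)>C_*$ for some unit vector $e$.*

### Sharpness

1. The constant $3\pi^2$ is optimal on every $M$. Take exponential images of tiny smooth strictly convex bodies approximating thin boxes.

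2. The order $1/r$ is optimal. A lune of angle $\pi/\nu$ in $\mathbb S^2$ has $r=\pi/(2\nu)$ and $\Gamma=2\nu+2$.

3. Some restriction is needed in (b). Cut a long cylinder with two round caps along its middle circle. One half approximates a Dirichlet–Neumann interval, so $D^2\Gamma$ is close to $2\pi^2$. This persists on nearby symmetric surfaces of positive curvature.

4. Positive Ricci curvature does not suffice, by [KN]. Nor does $\nabla^2V\ge1$ control the rate in flat space. On $(-2,2)\times(1,2)$ take $V=k(2y+x^2/(2y))+(x^2+y^2)/2$. Then
$$W=\tfrac{k^2}4\Big[3+\big(\tfrac{x^2}{2y^2}-1\big)^2\Big]+O(k)$$
is a symmetric double well. By Agmon's estimate, the ground state has mass $O(e^{-ck})$ in $\{|x|<1/2\}$. Multiplying it by an odd cutoff gives $\Gamma=O(e^{-ck})$.

Our constants are not explicit, and we do not treat the borderline case $\sec\ge0$.

### Method

We use the two-point function of [AC] and a deformation of domains as in [SWYY]. Variable curvature adds a term $\langle A,\nabla^2u\rangle/u$ to the maximum principle, where $A$ is a Jacobi operator. This term is at least as large as $\lambda_1$ in order and has no pointwise sign. Its average against $u^2$, however, is essentially $-\int A(\nabla u,\nabla u)$, which is favourable.

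We turn this average into a pointwise gain by constructing a corrector at scale $\lambda_1^{-1/2}$. We insert the corrector into the maximum principle as in Evans's perturbed test function method [E].

## 2. Preliminaries

In Sections 2–7, $M$ and $W$ are as in Theorem A. Adding a constant, we assume $W\ge0$. Constants $c,C$ depend only on $(M,W)$ unless stated otherwise. The constant $D_0\le1$ is below the convexity radius and will be decreased finitely many times. We write $d_o=d(o,\cdot)$ and assume $g\le\nabla^2d_o^2\le2g$ on $B(o,D_0)$.

Let $\Omega$ be a convex domain and $\rho=\operatorname{dist}(\cdot,M\setminus\Omega)$. By [CG, Theorem 1.10], $\rho$ is concave along geodesics in $\Omega$. Thus $\Delta\rho\le0$ weakly, and testing against $\zeta^2/\rho$ gives Hardy's inequality
$$\int\zeta^2/\rho^2\le4\int|\nabla\zeta|^2,\qquad\zeta\in H_0^1(\Omega).\tag{2.1}$$
Together with comparison with an inscribed ball, this gives
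$$1/(4r^2)\le\lambda_1\le C/r^2.\tag{2.2}$$

Write $\lambda=\lambda_1$ and let $u>0$ be the ground state with $\sup u=1$. Put
$$v=-\log u\ge0,\qquad p=\nabla v,\qquad H=\nabla^2v,\qquad\mathcal L=\Delta-2\nabla_p.$$
The operator $\mathcal L$ generates the Doob transform. The eigenvalue equation and Bochner's formula give
$$\Delta v=\lambda-W+|p|^2,\qquad\mathcal Lv=\lambda-W-|p|^2,\qquad\mathcal Lp=\operatorname{Ric}(p)-\nabla W.\tag{2.3}$$

The *Jacobi form* of a unit vector $e$ is $A_e(a,b)=\langle R(a,e)e,b\rangle$. It satisfies $A_e(a,a)\ge c|a^\perp|^2$, where $a^\perp$ is the component of $a$ orthogonal to $e$. For a symmetric form $A$, set
$$F_A=A(p,p)-\langle A,H\rangle=\langle A,\nabla^2u\rangle/u.$$

Call $\Omega$ *regular* if its diameter is at most $D_0$ and $\Omega=\{\varphi<0\}$, where $\varphi$ is smooth with $\nabla^2\varphi>0$ on a convex neighbourhood of $\overline\Omega$.

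Every convex domain of diameter $D\le D_0$ is exhausted by regular domains of diameter less than $D$. Indeed, for $o\in\Omega$ the function $-\rho+\epsilon d_o^2$ is strictly convex. By Greene and Wu [GW], it is within $\epsilon$ of a smooth function $\varphi$ with positive Hessian. The set $\{\varphi<-2\epsilon\}$ lies between $\{\rho>4\epsilon\}$ and $\{\rho>\epsilon\}$. Along this exhaustion the eigenvalues converge, and the $L^2$-normalized ground states converge in $C^2_{\rm loc}$.

On a regular domain, $u$ is smooth up to the boundary. There $\nabla u\ne0$, and $-\nabla^2u$ is positive definite on vectors tangent to the boundary. Since $uH=-\nabla^2u+\nabla u\otimes\nabla u/u$, it follows that
$$H\ge(c_\Omega/\rho-C_\Omega)\,g.\tag{2.4}$$
The constants $c_\Omega,C_\Omega>0$ are uniform in smooth compact families.

## 3. The two-point inequality

Let $\Omega$ be regular and let $x\ne y$ be points of $\Omega$. Write $d=d(x,y)$, and identify tangent spaces along the geodesic from $x$ to $y$ by parallel transport. Let $e$ be its unit tangent, and complete it to an orthonormal basis $e,e_2,\dots,e_n$. On $M\times M$ put
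$$E_1=(-e,e),\qquad E_i=(e_i,e_i)\quad(i\ge2),\qquad P=(p_x,p_y).$$
Define
$$\xi=\langle\nabla d,P\rangle=\langle p_y-p_x,e\rangle,\qquad\mathcal Gf=\sum_i\nabla^2f(E_i,E_i)-2\langle P,\nabla f\rangle.$$
The operator $\mathcal G$ generates the mirror coupling of two Doob-transformed processes. It acts as $\mathcal L$ on functions of one point, and $\mathcal Gf\ge0$ at a local minimum of $f$.

**Lemma 1.** *We have $\mathcal Gd=I-2\xi$ with $-Cd\le I\le0$. If $A$ is the Jacobi form of $e$ at $x$, then*
$$\mathcal G\xi\le d\big(F_A(x)+F_A(y)\big)+C|\xi|+Cd(1+|P|)+Cd^2\big(|P|^2+|H_x|+|H_y|\big).$$

*Proof.* A Jacobi field with end values $a,b$ differs from $a_s=(1-s)a+sb$ by $O(d^2)(|a|+|b|)$. The second variation formula therefore gives
$$\nabla^2d\big((a,b),(a',b')\big)=\frac{\langle(b-a)^\perp,(b'-a')^\perp\rangle}{d}-d\int_0^1A(a_s,a'_s)\,ds+O(d^2),\tag{3.1}$$
where the error is a bilinear form of norm $O(d^2)$. Hence
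$$I=\sum_i\nabla^2d(E_i,E_i)=-d\operatorname{tr}A+O(d^2),$$
which proves the first assertion.

Put $\Theta=\sum_i\nabla^2_{E_i,E_i}\nabla d$. The product rule gives
$$\mathcal G\xi=\langle\Theta,P\rangle+2\sum_i\nabla^2d(E_i,\nabla_{E_i}P)-2\nabla^2d(P,P)+\langle\mathcal Lp_y-\mathcal Lp_x,e\rangle.$$
Let $q=(p_y-p_x)^\perp$.

The vector $E_1$ lies in the kernel of $\nabla^2d$, and $\nabla_{E_i}P=(H_xe_i,H_ye_i)$ for $i\ge2$. By (3.1), the second term equals
$$-d\langle A,H_x+H_y\rangle+O(d^2)(|H_x|+|H_y|).$$
By (3.1) and convexity of $a\mapsto A(a,a)$, the third term is at most
$$-2|q|^2/d+d\big(A(p_x,p_x)+A(p_y,p_y)\big)+Cd^2|P|^2.$$
By (2.3), the fourth term is at most $C(|q|+|\xi|)+Cd(1+|P|)$.

It remains to estimate $\Theta$. The direction $E_1$ contributes zero. For $i\ge2$, let
$$Y(t)=\exp_{x(t)}^{-1}y(t),\qquad x(t)=\exp_x(te_i),\quad y(t)=\exp_y(te_i),$$
and transport $Y(t)$ back to $x$. This vector is a smooth function of $x$, $e_i$, $t$ and $w=\exp_x^{-1}y$, and it vanishes when $w=0$. Thus $Y''(0)=T_iw+O(d^2)$, with a linear map $T_i$ depending smoothly on $(x,e_i)$. Also $Y'(0)=O(d^2)$ by the Jacobi equation. Therefore
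$$(Y/|Y|)''(0)=(T_ie)^\perp+O(d).$$
Now $\nabla_xd=-Y/|Y|$. Exchanging $x$ and $y$ replaces $e$ by $-e$ and changes $T_i$ by $O(d)$. Hence
$$\Theta=\sum_{i\ge2}\big(-(T_ie)^\perp,(T_ie)^\perp\big)+O(d),$$
so $\langle\Theta,P\rangle\le C|q|+Cd|P|$.

Add the four estimates and use $C|q|-2|q|^2/d\le C^2d/8$. ∎

## 4. The corrector

Suppose for now that
$$|H|\le2(\lambda+|p|^2)\quad\text{on }\Omega.\tag{4.1}$$
Then $|F_A|\le C_0(\lambda+|p|^2)$ for every Jacobi form $A$, with $C_0=C_0(M)$.

**Lemma 2.** *There are constants $K\ge C_0+1$, $B,L_0\ge1$ and $c_1\in(0,1)$ with the following property. Let $\Omega$ be regular and satisfy (4.1). Let $x_0,y_0\in\Omega$ be at distance $d_0$, with $\lambda d_0^2\ge L_0$. On $U=\Omega\cap B(x_0,d_0/4)$, let $A$ be the Jacobi form of the field $\nabla d_{y_0}$. Then there is $\phi\in C^\infty(U)$ such that*
$$\phi\ge\log(1+\lambda d_{x_0}^2),\qquad\phi(x_0)\le B,$$
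$$\mathcal L\phi+F_A+K\mathcal Lv\le-c_1(\lambda+|p|^2).\tag{4.2}$$

*Proof.* **Step 1: a transverse Poincaré inequality.** We claim that, for some constant $a\in(0,1]$,
$$\int A(\nabla\zeta,\nabla\zeta)\ge a\lambda\int\zeta^2,\qquad\zeta\in C_c^\infty(U).\tag{4.3}$$
Use polar coordinates $(s,\theta)$ at $y_0$. In them the metric is uniformly comparable to the Euclidean one. Fix $s\in[3d_0/4,5d_0/4]$ and let $h=\zeta(s,\cdot)$.

By convexity, the function $h(\theta)\sin(2\pi s'/s)$ on $s/2<s'<s$, extended by zero, belongs to $H^1_0(\Omega)$. Its Rayleigh quotient gives
$$\lambda\int_{\mathbb S^{n-1}}h^2\le Cs^{-2}\int_{\mathbb S^{n-1}}\big(|\nabla h|^2+h^2\big).$$
For large $L_0$ the last term is absorbed on the left. Multiply by $s^{n-1}$, integrate in $s$, and use positivity of the curvature. This proves (4.3).

**Step 2: the averaged gain.** Let $\|\cdot\|$ be the $L^2$ norm and $Y=\nabla\zeta+\zeta p$. Integration by parts gives
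$$\|Y\|^2=\int\big(|\nabla\zeta|^2+(W-\lambda)\zeta^2\big),\qquad\int\zeta^2\mathcal Lv=-2\int\langle\zeta p,Y\rangle,$$
$$\int F_A\zeta^2=\int\Big(A(Y,Y)-A(\nabla\zeta,\nabla\zeta)+\zeta^2\langle\operatorname{div}A,p\rangle\Big).$$
The first identity implies $\|\zeta p\|^2\le4\|Y\|^2+2\lambda\|\zeta\|^2$.

Set $c_1=a/10$ and $K_1=C_0+1$, and define
$$f=F_A+K_1\mathcal Lv+c_1(\lambda+|p|^2).$$
By (2.3), $f\le2K_1\lambda$. For large $L_0$ we have $|\operatorname{div}A|\le C/d_0\le c_1\sqrt\lambda$. Young's inequality and (4.3) now give
$$\int f\zeta^2\le C\|Y\|^2-a\lambda\|\zeta\|^2+3c_1\int(\lambda+|p|^2)\zeta^2\le K_2\|Y\|^2-c_1\lambda\|\zeta\|^2$$
for a constant $K_2\ge K_1$.

Put $Q=W-\lambda-f/K_2$, $T=-\Delta+Q$ and $\beta=c_1/K_2$. We have shown that
$$Q\ge-3\lambda,\qquad\int\zeta\,T\zeta\ge\beta\lambda\|\zeta\|^2\quad\text{for }\zeta\in C_c^\infty(U).\tag{4.4}$$

**Step 3: a supersolution.** Let $\Phi_0=1+\lambda d_{x_0}^2$, so that $T\Phi_0\ge-(2n+3)\lambda\Phi_0$. On smooth open sets $U_j\Subset U$ exhausting $U$, solve
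$$Th_j=(2n+3)\lambda\Phi_0,\qquad h_j|_{\partial U_j}=0.$$
By (4.4), the solution exists and is nonnegative.

Let $\omega=\exp(-\sqrt{\beta\lambda/2}\,d_{x_0})$. Agmon's identity and (4.4) give
$$\int\omega^2h_jTh_j=\int\big(|\nabla(\omega h_j)|^2+Q\omega^2h_j^2-|\nabla\omega|^2h_j^2\big)\ge\tfrac12\beta\lambda\|\omega h_j\|^2.$$
Hence $\|\omega h_j\|\le C\|\omega\Phi_0\|\le C\lambda^{-n/4}$.

Extended by zero, $h_j$ satisfies $-\Delta h_j\le3\lambda h_j+C\lambda$ weakly on $B(x_0,\lambda^{-1/2})$. The local bound for subsolutions gives $h_j(x_0)\le C$. By interior estimates, a subsequence converges locally smoothly to some $h\ge0$. Then $\Phi=\Phi_0+h$ satisfies
$$T\Phi\ge0,\qquad\Phi\ge\Phi_0,\qquad\Phi(x_0)\le C.$$
Finally,
$$\mathcal L\log\Phi=\frac{\Delta\Phi}{\Phi}-|\nabla\log\Phi+p|^2+|p|^2\le Q+|p|^2=-\mathcal Lv-\frac f{K_2}.$$
Take $\phi=K_2\log\Phi$ and $K=K_1+K_2$. ∎

## 5. A substitute for log-concavity

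Write $\bar v=v(x)+v(y)$, and keep $K,B,c_1$ from Lemma 2.

**Proposition 3.** *There is a constant $N\ge1$ such that the following holds when $D_0$ is small. Let $\Omega$ be regular, and let $\psi\in C^2[0,\operatorname{diam}\Omega]$ satisfy*
$$\psi(0)=0,\qquad\psi'\ge2N,\qquad\psi\le4t\psi',\qquad4\psi''-2\psi\psi'\ge Nt\psi'-c_1\lambda t.\tag{5.1}$$
*Then, for all $x\neq y$ in $\Omega$,*
$$\xi\ge\psi(d)-Nd-Kd\,\bar v.\tag{5.2}$$

*Proof.* We choose a large constant $L\ge L_0$, then $N$, then $D_0$. The constants $C,C_2$ below do not depend on these choices. Define
$$\tilde\psi(t)=\psi(t)-N\lambda^{-1/2}\arctan(\sqrt\lambda\,t),\qquad Z=\xi+Kd\,\bar v-\tilde\psi(d).$$
Then $N\le\tilde\psi'\le\psi'$, and it suffices to prove $Z\ge0$.

The ratio $\xi/d$ is the average of $H(e,e)$ along the geodesic. Since $\rho$ is $1$-Lipschitz, (2.4) gives
$$\frac\xi d\ge\frac{c_\Omega}{D_0}\log\Big(1+\frac{D_0}{\min(\rho(x),\rho(y))}\Big)-C_\Omega.\tag{5.3}$$
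Thus $Z/d\to+\infty$ uniformly as either point approaches $\partial\Omega$.

**Claim.** If $Z\ge-d$ everywhere, then $Z\ge0$ everywhere.

**Step 1: a priori bounds.** The hypothesis of the claim gives $\xi\ge-Kd\,\bar v$. Letting $y\to x$, we get $H\ge-2Kv\,g$.

Let $o$ be a maximum point of $u$ and put $k=\sqrt{2K}$. Along a unit-speed geodesic from $o$, the function $v'\sin kt-kv\cos kt$ vanishes at $0$ and is nondecreasing. When $kD_0\le1$, this yields
$$v\le2d_o\langle p,\nabla d_o\rangle\le2D_0|p|.\tag{5.4}$$
Since $H+2Kvg\ge0$, we also have $|H|\le\Delta v+4nKv$. By (2.3), (5.4) and $\lambda\ge1/(4D_0^2)$, the bound (4.1) holds when $D_0$ is small.

**Step 2: the differential inequality.** We have $E_1d=2$, $E_id=0$ for $i\ge2$, and $E_1\bar v=\xi$. Hence
$$\mathcal GZ=\mathcal G\xi+Kd\big(\mathcal Lv(x)+\mathcal Lv(y)\big)+4K\xi+(K\bar v-\tilde\psi')(I-2\xi)-4\tilde\psi''.$$
Consider a point where $Z\le4Bd$. There $-Kd\,\bar v\le\xi\le\psi+4Bd$, and consequently
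$$|\xi|\le Cd(\bar v+\psi'),\qquad K\bar v(I-2\xi)\le2K^2d\,\bar v^2,\qquad-\tilde\psi'(I-2\xi)\le2\psi\psi'+Cd\psi'.$$
By Step 1,
$$1+|P|+\bar v+\bar v^2+d\big(|P|^2+|H_x|+|H_y|\big)\le CD_0(\lambda+|P|^2).$$
Write $G_A=F_A+K\mathcal Lv$. Lemma 1 and (5.1) give
$$\frac{\mathcal GZ}{d}\le G_A(x)+G_A(y)+c_1\lambda+C_2D_0(\lambda+|P|^2)-(N-C_2)\psi'-\frac{8N\lambda}{(1+\lambda d^2)^2}.\tag{5.5}$$
We require
$$N\ge C_2,\qquad8N>(4K+2)(1+L)^2,\qquad C_2D_0\le1.$$

Suppose that $Z$ is negative somewhere. It extends continuously by zero to the diagonal. By (5.3), it attains its minimum at an interior pair $(x_0,y_0)$ at distance $d_0>0$.

**Step 3: the case $\lambda d_0^2\le L$.** Since $K\ge C_0+1$, we have $G_A\le2K\lambda-|p|^2$. At $(x_0,y_0)$, (5.5) gives
$$\mathcal GZ/d\le(4K+2)\lambda-8N\lambda/(1+L)^2<0.$$
This is impossible at a minimum.

**Step 4: the case $\lambda d_0^2>L$.** Apply Lemma 2 to $(x_0,y_0)$ and to $(y_0,x_0)$, obtaining $(U_1,A_1,\phi_1)$ and $(U_2,A_2,\phi_2)$. On $U_1\times U_2$, where $d\ge d_0/2$, put
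$$\hat Z=Z+d_0\big(\phi_1(x)+\phi_2(y)\big).$$
Consider the set where $\hat Z\le\hat Z(x_0,y_0)$. On it, minimality of $Z(x_0,y_0)$ gives $\phi_1+\phi_2\le2B$. Nonnegativity of the $\phi_i$ gives $Z\le2Bd_0\le4Bd$. In particular,
$$d(x,x_0),\ d(y,y_0)\le e^B\lambda^{-1/2}\le e^BL^{-1/2}d_0.$$
For large $L$, these bounds and (5.3) show that the set is compact in $U_1\times U_2$. So $\hat Z$ attains its minimum at a point $(x,y)$ of this set. At that point (5.5) applies, and
$$|d/d_0-1|+|A-A_1(x)|+|A-A_2(y)|\le C(L^{-1/2}+D_0).$$
Drop the last two terms of (5.5). Using (4.1) and then (4.2), we obtain
$$\begin{aligned}0\le\frac{\mathcal G\hat Z}{d_0}&\le(\mathcal L\phi_1+G_{A_1})(x)+(\mathcal L\phi_2+G_{A_2})(y)+c_1\lambda+C(L^{-1/2}+D_0)(\lambda+|P|^2)\\&\le\big(-c_1+C(L^{-1/2}+D_0)\big)(\lambda+|P|^2).\end{aligned}$$
This is negative for large $L$ and small $D_0$. The claim is proved.

**Step 5: deformation.** Write $\Omega=\{\varphi<0\}$ and choose a small ball $B(z,\epsilon)\Subset\Omega$. The sets
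$$\Omega_s=\{(1-s)\varphi+s(d_z^2-\epsilon^2)<0\},\qquad0\le s\le1,$$
form a smooth family of regular subdomains of $\Omega$. Their first eigenvalues are at least $\lambda$, so the same $\psi$ satisfies (5.1) for each of them.

Let $Z_s$ be the function $Z$ for $\Omega_s$, and put $m(s)=\inf Z_s/d$. The ground states depend continuously on $s$ in $C^2$, and (5.3) is uniform in $s$. Hence $m$ is continuous. By the claim, it takes no value in $[-1,0)$.

The ground state of the Euclidean unit ball has $H\ge c>0$, by the product formula for Bessel functions. Rescaling and (2.4) give $H\ge c\epsilon^{-2}g$ on $\Omega_1=B(z,\epsilon)$. So $m(1)>0$ for small $\epsilon$, and therefore $m(0)\ge0$. ∎

## 6. The gap of small domains

The error term $Kd\,\bar v$ in (5.2) is unbounded. Nevertheless, it costs only an additive constant in the gap.

**Lemma 4.** *In the setting of Proposition 3, suppose $f\in C^2[0,\operatorname{diam}\Omega]$ satisfies*
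$$f(0)=0,\qquad f'>0,\qquad tf'\le3f,\qquad2\psi f'-4f''\ge\gamma f.$$
*Then $\Gamma\ge\gamma-C_3$, where $C_3$ depends only on $(M,W)$.*

*Proof.* Inequality (5.2) implies (5.4), and hence $\mathcal Ld_o^2\le2n-2v$. Put
$$\theta=3K\big(d_o^2(x)+d_o^2(y)\big),\qquad\mathcal F=f(d)e^\theta.$$
Then $\mathcal G\theta\le C-6K\bar v$, $|E_1\theta|\le Cd$ and $|E_i\theta|\le C$. We compute
$$\frac{\mathcal G\mathcal F}{\mathcal F}=\frac{4f''+f'(I-2\xi)}f+\mathcal G\theta+\sum_i(E_i\theta)^2+\frac{4f'}fE_1\theta.$$
By (5.2), the first term is at most $-\gamma+6N+6K\bar v$. The terms in $\bar v$ cancel, so $\mathcal G\mathcal F\le-\gamma'\mathcal F$ with $\gamma'=\gamma-C_3$.

Let $u_2$ be a second eigenfunction. The quotient $w=u_2/u$ is smooth on $\overline\Omega$ [SWYY] and satisfies $\mathcal Lw=-\Gamma w$. Thus $b=\sup(w(y)-w(x))/\mathcal F$ lies in $(0,\infty)$. For $\epsilon>0$, consider
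$$S(t,x,y)=e^{-\Gamma t}\big(w(y)-w(x)\big)-be^{-\gamma't}\mathcal F-\epsilon e^{2\lambda t}\Big(\frac1{u(x)}+\frac1{u(y)}\Big).$$
This function is negative at $t=0$ and on the diagonal, and it tends to $-\infty$ at the boundary. Since $\mathcal L(1/u)=(\lambda-W)/u$, we have $(\partial_t-\mathcal G)S<0$ off the diagonal. So $S$ has no first zero.

Letting $\epsilon\to0$ gives $be^{-\Gamma t}\le be^{-\gamma't}$ for all $t>0$. ∎

**Proposition 5.** *There is a constant $L_1$ such that, when $D_0$ is small, every convex domain of diameter $D\le D_0$ satisfies $\Gamma\ge c\sqrt\lambda$. If moreover $\lambda D^2\ge L_1$, then $\Gamma\ge3\pi^2/D^2+1$.*

*Proof.* By exhaustion, it suffices to prove these bounds for regular subdomains of diameter less than $D$. Their first eigenvalues are at least $\lambda$.

For the first bound, take $\psi(t)=at$ with $a=\frac12\sqrt{c_1\lambda}$, and $f(t)=t$. For small $D_0$ we have $a\ge\max(2N,C_3)$. Then (5.1) holds, and Lemma 4 gives $\Gamma\ge2a-C_3\ge a$.

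For the second bound, we perturb the model functions of [AC]. Let $N_1=\max(2N,C_3+1)$ and $\mu=N_1D^2$. We may assume $\mu\le1/2$. On $[0,1)$ put
$$\Psi_0=2\pi\tan\frac{\pi t}2,\qquad\chi=\sin\pi t-\frac t2,\qquad\Psi=\Psi_0+\mu\chi.$$
Since $|\chi'|\le4$ and $\Psi_0'\ge\pi^2$, we have $\frac12\Psi_0'\le\Psi'\le2\Psi_0'$. By convexity of $\Psi_0$, it follows that $\Psi\le4t\Psi'$.

Using $4\Psi_0''=2\Psi_0\Psi_0'$ and $\Psi_0\sin\pi t=4\pi\sin^2(\pi t/2)$, we find
$$4\Psi''-2\Psi\Psi'=\mu\big[(t\Psi_0)'-8\pi^2\sin\pi t-2\mu\chi\chi'\big]\ge\mu t\big(\tfrac12\Psi'-300\big).$$
So $\psi(t)=D^{-1}\Psi(t/D)$ satisfies $\psi'\ge\pi^2/(2D^2)$ and
$$4\psi''-2\psi\psi'\ge\tfrac12N_1t\psi'-300N_1t/D^2.$$
Thus (5.1) holds when $D_0$ is small and $\lambda D^2\ge L_1:=300N_1/c_1$.

Now let $s=\sin(\pi t/2)$, $b=\mu/(6\pi)$ and $f=s+bs^3$. Then $f'>0$ and $tf'\le3f$ on $[0,1)$. Direct calculation gives
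$$2\Psi_0f'-4f''=3\pi^2f+\pi\mu s(2s^2-1).$$
Since $t\le s$, we also have
$$2\mu\chi f'\ge\pi\mu s\big(2-2s^2-\tfrac12(1+3b)\big).$$
Adding these and using $b<0.03$,
$$2\Psi f'-4f''\ge3\pi^2f+\tfrac\pi2(1-3b)\mu s\ge(3\pi^2+\mu)f.$$
Lemma 4, applied to $f(\cdot/D)$, gives $\Gamma\ge3\pi^2/D^2+N_1-C_3$. ∎

## 7. Proof of Theorem A

### Limits of convex domains

Let $\Omega_k$ be convex domains with boundary distances $\rho_k$ and inradii at most $C\ell_k$. We consider two situations. Either $\ell_k=1$ and we work on $M$. Or $\ell_k\to0$, and we pull back to $T_xM$ by $a\mapsto\exp_{x_k}(\ell_ka)$, where $x_k\to x$.

Along a subsequence, $\rho_k/\ell_k$ converges locally uniformly to a function $\rho_\infty$. Put $O=\{\rho_\infty>0\}$. By concavity of the $\rho_k$, the set $O$ is connected in the first situation and convex in the second. In the second situation we call $O$ a *blow-up at $x$*. Its eigenvalues refer to the Euclidean Laplacian, with $\lambda_1$ the bottom of the spectrum.

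The limit has two properties.

**(i)** Each compact subset of $O$ lies in the rescaled $\Omega_k$ for large $k$.

**(ii)** Consider a bounded sequence of $H_0^1$ functions on the rescaled $\Omega_k$, with uniformly bounded supports. A subsequence converges in $L^2$, and weakly in $H^1$, to some $\zeta\in H^1_0(O)$.

Property (i) is immediate. For (ii), Rellich's theorem provides the limit $\zeta$. By (2.1) and Fatou's lemma, $\zeta=0$ almost everywhere off $O$ and $\zeta/\rho_\infty\in L^2(O)$. Cutting $\zeta$ off where $\rho_\infty\le\epsilon$ therefore approximates it in $H^1$.

If $O\neq\emptyset$ and $\operatorname{diam}\Omega_k\le C\ell_k$, then (i), (ii) and the min–max principle give
$$\ell_k^2\lambda_j(\Omega_k)\to\lambda_j(O)\quad\text{for each }j.\tag{7.1}$$

### Thin domains have a single well

**Lemma 6.** *Suppose $\lambda^{(k)}:=\lambda_1(\Omega_k)\to\infty$. After passing to a subsequence, there is $x_*\in M$ such that every $x\ne x_*$ has a neighbourhood $U$ with*
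$$\lim_k\lambda_1(\Omega_k\cap U)/\lambda^{(k)}>1.$$

*Proof.* Pass to a subsequence along which these limits exist in $[1,\infty]$ for all $U$ in a countable base. Let $\Lambda(x)\geq 1$ be their supremum over $U\ni x$. We must show that $\Lambda=1$ at no more than one point.

Take $\ell_k=(\lambda^{(k)})^{-1/2}$, which is admissible by (2.2). Along any further subsequence,
$$\Lambda(x)=\inf\{\lambda_1(O):O\text{ is a blow-up at }x\}.\tag{7.2}$$
The inequality $\le$ follows from (i). For the converse, apply the IMS localization formula with a partition of unity subordinate to balls of radius $R\ell_k$. Letting $U$ shrink slowly to $x$, we find $x_k\to x$ with
$$\limsup_k\ell_k^2\lambda_1\big(\Omega_k\cap B(x_k,R\ell_k)\big)\le\Lambda(x)+CR^{-2}.$$
Now use (ii) and let $R\to\infty$.

Let $0<d(x,y)\le D_0$, with $\Lambda(x)$ and $\Lambda(y)$ finite, and let $z$ be the midpoint. We claim that
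$$\Lambda(z)<\tfrac12\big(\Lambda(x)+\Lambda(y)\big).\tag{7.3}$$
Along a common subsequence, choose blow-ups $O_x,O_y$ that are nearly optimal in (7.2). Let $O_z$ be a blow-up about the midpoints of their centres. Let $J_x,J_y$ be the partial differentials of the midpoint map at $(x,y)$. Concavity of $\rho_k$ gives
$$O_z\supset J_xO_x+J_yO_y,\qquad O_x+te\subset O_x,\qquad O_y-te\subset O_y\quad(t\ge0).$$

By the Jacobi equation, $2J_x$ and $2J_y$ fix $e$ and preserve $e^\perp$. On $e^\perp$ they equal $\mathrm{Id}+\frac{d^2}8A_e+O(d^3)$. For small $D_0$, they therefore expand every vector of $e^\perp$ by a factor of at least some $\vartheta=\vartheta(x,y)>1$.

Let $O_x',O_y'$ be the projections of $O_x,O_y$ to $e^\perp$. The inclusions above show that $O_z$ contains the full cylinder over $J_xO_x'+J_yO_y'$. Also $\lambda_1(O_x')\le\lambda_1(O_x)$, and likewise for $y$.

Brascamp and Lieb [BL] proved that
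$$\lambda_1\big(\tfrac12O_0+\tfrac12O_1\big)\le\tfrac12\big(\lambda_1(O_0)+\lambda_1(O_1)\big)$$
for bounded open convex Euclidean sets. The unbounded case follows by exhaustion. Hence
$$\Lambda(z)\le\tfrac12\big(\lambda_1(2J_xO_x')+\lambda_1(2J_yO_y')\big)\le\frac{\lambda_1(O_x)+\lambda_1(O_y)}{2\vartheta^2},$$
which proves (7.3).

Finally, suppose $\Lambda(x)=\Lambda(y)=1$ for two distinct points, at any distance. By (7.2), along a subsequence there are $x_k\to x$ and $y_k\to y$ at which $\rho_k/\ell_k$ is bounded away from zero. By concavity, the same bound holds along minimizing geodesics joining them in $\Omega_k$. So $\Lambda$ is finite along a limiting geodesic from $x$ to $y$.

Divide this geodesic into at least two equal pieces, each shorter than $D_0/2$. By (7.3), the values of $\Lambda$ at the division points form a strictly convex sequence with end values $1$. This contradicts $\Lambda\ge1$. ∎

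### Proof of (a)

Suppose $r_k\Gamma(\Omega_k)\to0$ for a sequence of convex domains with inradii $r_k$.

If $r_k$ stays away from zero along a subsequence, apply (7.1) with $\ell_k=1$. It produces a nonempty connected open set with $\lambda_1=\lambda_2$, which is impossible.

So $r_k\to0$, and Lemma 6 applies. Let $U_0=B(x_*,D_0/2)$. Cover $M\setminus U_0$ by finitely many open sets $U_i$, $i\geq1$, such that for some $\delta>0$ and all large $k$,
$$\lambda_1(\Omega_k\cap U_i)\ge(1+\delta)\lambda^{(k)}.$$
Fix a partition of unity $\sum_{i\geq0}\chi_i^2=1$ subordinate to this cover of $M$.

The set $\Omega_k\cap U_0$ is either empty or convex of diameter at most $D_0$. By Proposition 5 and domain monotonicity,
$$\lambda_2(\Omega_k\cap U_0)\ge\lambda^{(k)}+c\sqrt{\lambda^{(k)}}.$$
Consider those $\zeta\in H_0^1(\Omega_k)$ for which $\chi_0\zeta$ is orthogonal to the ground state of $\Omega_k\cap U_0$. They form a subspace of codimension at most one. For such $\zeta$ and large $k$, the IMS formula gives
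$$\int\big(|\nabla\zeta|^2+W\zeta^2\big)\ge\Big(\lambda^{(k)}+c\sqrt{\lambda^{(k)}}-\sup\sum_i|\nabla\chi_i|^2\Big)\int\zeta^2.$$
By the min–max principle and (2.2), $\Gamma(\Omega_k)\ge c/(2r_k)-O(1)$. This is a contradiction.

### Proof of (b)

Suppose $r_k\to0$ and $D_k^2\Gamma(\Omega_k)\le3\pi^2$, where $D_k=\operatorname{diam}\Omega_k$. By (a), $D_k\to0$. Proposition 5 then forces $\lambda^{(k)}D_k^2<L_1$, so $r_k\ge cD_k$ by (2.2).

Blow up at scale $\ell_k=D_k$ about the centres of largest inscribed balls. By (7.1), we obtain a nonempty open convex set $O\subset\mathbb R^n$ with diameter at most $1$ and $\Gamma(O)\le3\pi^2$. This contradicts the strict Euclidean inequality of [ABF] stated in the introduction. ∎

## 8. Proof of Theorem B

Normalize the holomorphic sectional curvature to $4$. Unit-speed geodesics then lift to curves in the unit sphere of $\mathbb C^{m+1}$ satisfying $Z''=-Z$.

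Let $\Sigma=\{Z_2=\dots=Z_m=0\}$, a totally geodesic sphere of curvature $4$. Let $\Pi$ be the nearest-point projection to $\Sigma$, and put
$$\nu=|(Z_2,\dots,Z_m)|=\sin\operatorname{dist}(\cdot,\Sigma).$$
Along unit-speed geodesics, $\nu''+\nu\ge0$ in the sense of distributions. On $\Sigma$ use Fermi coordinates $(s,y)$ about the circle of real points $\{s=0\}$. The metric is $ds^2+\cos^2(2s)\,dy^2$.

We use the following form of Sturm comparison. If $f''+Cf\ge0$ on an interval shorter than $\pi/\sqrt C$, and $f<0$ at both ends, then $f<0$ throughout.

**Step 1: the domains.** Fix a small $a>0$. The number $\eta\in(0,a/8)$ will be chosen in Step 3, depending only on $a$. Let $\sigma$ be the segment $\{s=0,\ \eta\le y\le\eta+2a\}$, and let $o$ be its midpoint. Define
$$h(s,y)=(1-s^2)\sin2y,\qquad\tilde h=h\circ\Pi-\nu^2.$$
On $\sigma$, the Hessian of $\tilde h$ has eigenvalues $-2h$, $-4h$ and $-2$. So near $\sigma$,
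$$\tilde h>0,\qquad\nabla^2\tilde h+\tilde hg<0.\tag{8.1}$$

Let $\zeta$ be the distance in $\mathbb{CP}^m$ to the geodesic $\{s=0\}\subset\Sigma$. In ambient Fermi coordinates about this geodesic, the Christoffel symbols are $O(\zeta)$. Hence $\zeta''+C\zeta\ge0$ along nearby unit-speed geodesics. For small $a$, Sturm comparison shows that
$$U=\{\zeta<\delta(a^2-d_o^2)\}\subset B(o,a)$$
is convex. Choose $\delta>0$ so small that (8.1) holds on $U$. Sturm comparison, applied to $\nu-\epsilon\tilde h$, shows that
$$\Omega_\epsilon=U\cap\{\nu<\epsilon\tilde h\}$$
is convex for every $\epsilon>0$.

The domain $\Omega_\epsilon$ contains $\omega=U\cap\Sigma$, and $\omega$ contains $\sigma$ without its endpoints. The domain is invariant under $(Z_2,\dots,Z_m)\mapsto-(Z_2,\dots,Z_m)$. It is also invariant under complex conjugation, which acts on $\Sigma$ as $s\mapsto-s$.

Let $u_\epsilon$ be its ground state. Suppose, for a contradiction, that
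$$\nabla^2\log u_\epsilon\le C_*g\quad\text{for all small }\epsilon.\tag{8.2}$$

**Step 2: an eikonal equation.** Let $j^2$ be the first Dirichlet eigenvalue of the unit ball in $\mathbb R^{2m-2}$. Take points $x_\epsilon\to x$ in $\omega$, and rescale by $1/\epsilon$ about $x_\epsilon$. The domains converge locally smoothly to the cylinder $\mathbb R^2\times B_{h(x)}$. So, along a subsequence,
$$\epsilon^2\lambda_1(\Omega_\epsilon)\to j^2\mu,\qquad\text{where }0\le\mu\le h^{-2}\text{ on }\omega.$$
In particular $\mu\le1/\sin^2(2a)$. Put $q=\sqrt{h^{-2}-\mu}$.

By (8.2) and the first symmetry, $u_\epsilon\le2u_\epsilon\circ\Pi$ near $x$. Harnack's inequality and boundary Schauder estimates therefore give a subsequential limit $f(X,z)$ of the rescaled functions $u_\epsilon/u_\epsilon(x_\epsilon)$. The convergence is locally $C^2$ up to the boundary. The limit is positive, log-concave and even in $z$. It vanishes on the boundary of the cylinder and solves $\Delta f=-j^2\mu f$.

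Let $\varphi$ be the ground state of $B_{h(x)}$, and put $\bar f(X)=\int f(X,z)\varphi(z)\,dz$. Then $\Delta\bar f=k^2\bar f$ on $\mathbb R^2$, with $k=jq(x)$.

Every positive solution of this equation is a positive mixture of exponentials $e^{b\cdot X}$ with $|b|=k$. This is the representation theorem of [CL], or Liouville's theorem if $k=0$. Thus $\bar f$ is log-convex. By Prékopa's theorem it is also log-concave. Hence it is a multiple of a single exponential $e^{b\cdot X}$ with $|b|=k$.

Harnack's inequality and the bound $f(X,z)\le f(X,0)$ show that $f(X,0)$ is comparable to $\bar f(X)$, uniformly in $X$. So the concave function $\log f(X,0)-b\cdot X$ is bounded, and hence constant.

Define $S_\epsilon=-(\epsilon/j)\log u_\epsilon$ on $\omega$. Since the points $x_\epsilon$ were arbitrary, we have proved that
$$|\nabla S_\epsilon|\to q\quad\text{locally uniformly on }\omega.$$
After subtracting constants, a subsequence of $S_\epsilon$ converges locally uniformly to a function $S$. It is geodesically convex by (8.2), it is even in $s$, and $|\nabla S|\le q$.

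On the axis, $\partial_sS_\epsilon=0$. Since $q(0,y)>0$ for $\eta<y<a$, it follows that $\partial_yS(0,y)=\pm q(0,y)$ there, with a fixed sign. The function $q(0,y)$ is strictly decreasing, so convexity forces
$$\partial_yS(0,y)=-q(0,y),\qquad\eta<y<a.\tag{8.3}$$

**Step 3: the contradiction.** The $s$-lines are geodesics. Convexity and evenness therefore give
$$S(s,2\eta)-S(0,2\eta)\ge0.\tag{8.4}$$
For small $s$, follow the coordinate segment from $(0,a/2)$ to $(s,a/4)$. Then continue at constant $s$ to $(s,2\eta)$. This path lies in $\omega$.

By $|\nabla S|\le q$ and (8.3), the left side of (8.4) is at most the $q$-weighted length of this path minus the same length for $s=0$.

The weighted length of the first piece is a smooth even function of $s$. It contributes at most $C_as^2$, where $C_a$ is independent of $\eta$ and of $\mu\in[0,1/\sin^2(2a)]$.

The second piece contributes
$$\int_{2\eta}^{a/4}\big[\cos(2s)\,q(s,y)-q(0,y)\big]dy=s^2\int_{2\eta}^{a/4}q(0,y)\Big(\frac1{1-\mu\sin^22y}-2\Big)dy+O(s^4).$$
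On this range $\mu\sin^22y\le1/4$ and $q(0,y)\ge\sqrt3/(4y)$. So the last integrand is at most $-1/(4y)$.

Dividing by $s^2$ and letting $s\to0$, we get
$$0\le C_a-\frac14\log\frac a{8\eta}.$$
This is false if $\eta$ is chosen small enough in terms of $a$.

Thus (8.2) fails for some $\Omega_\epsilon$, a convex domain of diameter at most $2a$. By the exhaustion in Section 2, the failure persists on a smooth strictly convex subdomain. ∎
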